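\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ES}{\mathrm{ES}}

\title{Partitions of Point Sets into Few Convex Clusterings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite planar point set in general position can be partitioned into $2^{O(k)}$ convex $k$-clusterings and a remainder too small to force a convex $k$-gon. This is optimal up to the constant in the exponent. It settles the order of growth in a partition problem of Kalai, for which P\'or and Valtr gave the bound $k^{O(k^2)}$. More generally, every Ramsey theorem for a semi-algebraic property of bounded complexity has a partition version, with only polynomial loss.
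\end{abstract}

\maketitle

\section{Introduction}

A finite subset of $\R^d$ is in \emph{general position} if no $d+1$ of its points lie on a hyperplane, and in \emph{convex position} if none of its points lies in the convex hull of the others. How much convexity can be found in an arbitrary point set? The starting point is a theorem of Erd\H{o}s and Szekeres~\cite{ES35} from 1935.

\begin{theorem}[Erd\H{o}s--Szekeres]
For all $d\ge 2$ and $k\ge d+2$, there is a least integer $\ES_d(k)$ such that any $\ES_d(k)$ points in general position in $\R^d$ include $k$ points in convex position.
\end{theorem}

Erd\H{o}s and Szekeres~\cite{ES35,ES61} showed that $2^{k-2}+1\le \ES_2(k)\le 4^k$, and Suk~\cite{Suk} proved that $\ES_2(k)=2^{k+o(k)}$. Higher dimensions behave differently: Pohoata and Zakharov~\cite{PZ} proved that $\ES_d(k)=2^{o(k)}$ for $d\ge3$.

When the point set is very large, one can ask for a convex configuration that uses a fixed proportion of it. A \emph{transversal} of a sequence of sets consists of one point from each set. A \emph{convex $k$-clustering} is a union of $k$ disjoint nonempty sets of equal size, all of whose transversals are in convex position. The following was proved in~\cite{BV}.

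\begin{theorem}[B\'ar\'any--Valtr]\label{fraction}
For every $k\ge4$ there is $\varepsilon_k>0$ such that every sufficiently large finite set $X\subseteq\R^2$ in general position contains a convex $k$-clustering with at least $\varepsilon_k|X|$ points.
\end{theorem}

P\'or and Valtr~\cite{PV} showed that one may take $\varepsilon_k=2^{-O(k)}$, and this exponential dependence is necessary.

\bigskip

Kalai asked whether the whole of $X$, apart from a bounded number of points, can be partitioned into a bounded number of convex $k$-clusterings. Repeated use of Theorem~\ref{fraction} covers all but a tiny proportion of $X$. To finish in this way, however, takes a number of clusterings that grows like $\log|X|$. Kalai's question was answered by P\'or~\cite{Por} for $k=4$, and by P\'or and Valtr~\cite{PV} in general.

\begin{theorem}[P\'or--Valtr]\label{PV}
For every $k\ge4$ there are $c$ and $c'$ such that every finite planar set in general position can be partitioned into at most $c$ convex $k$-clusterings and a set of at most $c'$ points.
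\end{theorem}

Their proof also works in higher dimensions. Let $c_d(k)$ be the least $c$ such that every finite set in general position in $\R^d$ can be partitioned into at most $c$ convex $k$-clusterings and a set of fewer than $\ES_d(k)$ points. No smaller remainder can be guaranteed, by the definition of $\ES_d(k)$.

How many clusterings are needed? The argument of P\'or and Valtr uses $k^{O(k^2)}$ of them in the plane, and we know of no later improvement. The natural lower bound is only exponential in $k$. We show that the lower bound has the right form, and that in every dimension the partition problem is polynomially equivalent to the original problem of Erd\H{o}s and Szekeres.

\begin{theorem}\label{convex}
For every $d\ge2$ there is a constant $C_d$ such that, for all $k\ge d+2$,
$$\frac{\ES_d(k)-1}{k^2}\le c_d(k)\le \ES_d(k)^{C_d}.$$
In particular, $c_2(k)=2^{\Theta(k)}$, and $c_d(k)=2^{o(k)}$ for every $d\ge3$.
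\end{theorem}

The plan of the proof comes from work of Gir\~ao and Insley~\cite{GI}, who partition $K_{r+1}$-free graphs into polynomially many sparse sets. They grow a single sequence of ever smaller sets. After each step, polynomially many greedy pieces make the leftover exponentially small, which pays for exponential losses elsewhere. Each leftover vertex is then either absorbed or kept, and the kept vertices supply the next set in the sequence. If the sequence grew too long, it would contain a clique. In our setting it would contain a convex $k$-gon whose last vertex should have been absorbed.

Greedy covering followed by absorption goes back to Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP}. Ramsey's theorem was used to bound the length of a sequence of absorbers in~\cite{BCFPS,CM}. What is specific to our argument is that all absorbable points are handled by polynomially many clusterings, and that the absorbing sets are built by linear algebra from the Ramsey property alone.

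\section{Proofs}

Convexity plays almost no part in the upper bound, so we work in a more general setting. Fix positive integers $d,r,s,D$. Let $f_1,\dots,f_s$ be real polynomials of degree at most $D$, each in $r$ vector variables from $\R^d$. The \emph{type} of a sequence $(x_1,\dots,x_m)$ of points records, for every $a\in[s]$ and all distinct $i_1,\dots,i_r\in[m]$, whether $f_a(x_{i_1},\dots,x_{i_r})>0$. A sequence of nonempty subsets of $\R^d$ is \emph{homogeneous} if all its transversals have the same type.

Let $X\subseteq\R^d$ be finite, and let $\cH$ be a family of $k$-element subsets of $X$. We say that

\begin{itemize}
\item $\cH$ has \emph{complexity} $(d,r,s,D)$ if there are polynomials as above such that, for distinct $x_1,\dots,x_k\in X$, the type of $(x_1,\dots,x_k)$ determines whether $\{x_1,\dots,x_k\}\in\cH$;
\item an \emph{$\cH$-clustering} is the union of a homogeneous sequence of $k$ disjoint subsets of $X$ of equal size, whose transversals belong to $\cH$.
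\end{itemize}

The upper bound in Theorem~\ref{convex} is a special case of the next result. The important point is that $C$ does not depend on $k$.

\begin{theorem}\label{main}
For all $d,r,s,D$ there is a constant $C$ with the following property. Let $2\le k\le N$, let $X\subseteq\R^d$ be finite, and let $\cH$ be a family of $k$-element subsets of $X$ of complexity $(d,r,s,D)$. Suppose that every $N$-element subset of $X$ contains a member of $\cH$. Then $X$ can be partitioned into at most $N^C$ $\cH$-clusterings and a set of fewer than $N$ points.
\end{theorem}

Fix $X,\cH,k,N$ as in the theorem, and call $\cH$-clusterings simply \emph{clusterings}. Constants implicit in $O(\cdot)$ depend only on $d,r,s,D$.

We first apply the standard linearisation. Replace each point by the vector of its monomials of degrees $1,\dots,D$, adding a zero coordinate if the new dimension would be $1$. This map is injective, and it turns each $f_a$ into a function that is affine in each of its $r$ arguments. We may therefore assume that $d\ge2$ and that the $f_a$ already have this form. A function of this form which is positive everywhere, or nowhere, on a product of sets has the same property on the product of their convex hulls. Hence
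\begin{equation}\label{hull}
\text{\parbox{0.85\textwidth}{a homogeneous sequence remains homogeneous if each of its sets is replaced by a nonempty subset of its convex hull.}}
\end{equation}

Our geometric tool is the simplicial partition theorem~\cite{Mat}. A hyperplane \emph{crosses} a set if it meets the set but does not contain it.

\begin{theorem}[Matou\v{s}ek]\label{mat}
Let $S\subseteq\R^d$ be finite and let $\sigma$ be an integer with $2\le\sigma<|S|$. Then $S$ has a partition into sets $P_i$ with $\sigma\le|P_i|<2\sigma$, and there are relatively open simplices $\Delta_i\supseteq P_i$, such that every hyperplane crosses $O((|S|/\sigma)^{1-1/d})$ of the $\Delta_i$.
\end{theorem}

Say that an affine function \emph{splits} a set if it is positive at some, but not all, of its points. We use Theorem~\ref{mat} in the following form.

\begin{lemma}\label{blocks}
There is a constant $b=b(d)\ge1$ such that the following holds for every integer $q\ge2$ and every finite $S\subseteq\R^d$ with $|S|\ge2q$. The set $S$ has a partition into sets called \emph{blocks}, and each block $P$ has a \emph{frame} $V(P)\subseteq\R^d$, such that
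\begin{itemize}
\item there are between $q/2$ and $2q$ blocks, each of size at least $|S|/(2q)$;
\item each frame $V(P)$ has at most $b$ points, and its convex hull contains $P$;
\item every affine function splits at most $bq^{1-1/d}$ of the frames.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{mat} with $\sigma=\lfloor|S|/q\rfloor$. Since $q\le|S|/\sigma\le2q$, the first property holds. Shrink $\Delta_i$ slightly, and truncate it if it is unbounded, to obtain a closed polytope with $O(1)$ vertices which contains $P_i$ and lies in $\Delta_i$. Let $V(P_i)$ be its vertex set. If an affine function splits $V(P_i)$, then its zero set is a hyperplane that crosses $\Delta_i$. This gives the third property.
\end{proof}

From now on, let $M=2N$, let $q$ be the least integer greater than $(2rs\,b^rM^r)^d$, and let $K=4Mq$. Thus $M,q,K\le N^{O(1)}$. Blocks and frames always refer to Lemma~\ref{blocks} with this value of $q$.

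The next lemma is a form of the polynomial same-type lemma. Results of this kind are due to Fox, Pach and Suk~\cite{FPS} and to Bukh and Vasileuski~\cite{BVa}. We include a proof because we need the blocks of each set to be fixed before the other sets are known.

\begin{lemma}\label{choose}
Let $m\le M$, and let $S_1,\dots,S_m$ be sets which have been partitioned into blocks. Then there are blocks $P_i$ of $S_i$ such that $(V(P_1),\dots,V(P_m))$ is homogeneous.
\end{lemma}

\begin{proof}
Choose the blocks independently and uniformly at random. Suppose that the frames are not homogeneous. Then some $f_a$ is positive at some, but not all, points of a product $V(P_{i_1})\times\dots\times V(P_{i_r})$ with distinct indices. Passing from one such point to another by changing one argument at a time, we find $\ell\in[r]$ with the following property: after fixing the arguments other than the $\ell$th at suitable points of their frames, the resulting affine function splits $V(P_{i_\ell})$.

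Fix $a,i_1,\dots,i_r,\ell$, and condition on all blocks other than $P_{i_\ell}$. There are at most $b^{r-1}$ affine functions to consider. Each splits $V(P_{i_\ell})$ with probability at most $2bq^{-1/d}$. So the frames fail to be homogeneous with probability at most $2rs\,b^rM^rq^{-1/d}<1$.
\end{proof}

\begin{lemma}\label{homog}
Every $R\subseteq X$ with $|R|\ge K$ contains a homogeneous sequence of $M$ disjoint sets, each of size $\lceil|R|/K\rceil$.
\end{lemma}

\begin{proof}
Divide $R$ into $M$ sets of size at least $|R|/(2M)\ge2q$, and partition each into blocks. Every block has at least $|R|/K$ points. By Lemma~\ref{choose} and~\eqref{hull}, some choice of one block from each set is homogeneous. Now pass to subsets of the required size.
\end{proof}

As a first consequence, a few clusterings suffice to make the leftover exponentially small.

\begin{lemma}\label{greedy}
Let $R\subseteq X$ and let $m\ge1$ be an integer. Then $R$ can be partitioned into at most $Km$ clusterings and a set $L$ such that $|L|<N$ or $|L|\le e^{-m}|R|$.
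\end{lemma}

\begin{proof}
We claim that every $R'\subseteq X$ with $|R'|\ge N$ contains a clustering with at least $|R'|/K$ points. If $|R'|<K$, any member of $\cH$ inside $R'$ will do. Otherwise, take the sequence given by Lemma~\ref{homog}. One of its transversals contains a member of $\cH$, since $M\ge N$. By homogeneity, the corresponding $k$ sets form a clustering.

Remove such clusterings one at a time, stopping after $Km$ steps or when fewer than $N$ points remain. As $(1-1/K)^{Km}\le e^{-m}$, the lemma follows.
\end{proof}

\bigskip

The parts of a clustering have equal size, so deleting points from just one part destroys it. We therefore need a set which can still be partitioned after such a deletion. The next lemma provides one, by an argument in the spirit of the lattice conditions for hypergraph matchings~\cite{KM}. It loses a factor $M!$, which Lemma~\ref{greedy} allows us to afford.

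\begin{lemma}\label{reservoir}
Let $R\subseteq X$ with $|R|\ge KM$. Then there are sets $S\subseteq Y\subseteq R$ such that
\begin{itemize}
\item $|S|\ge|R|/(2KM)$;
\item for every $Z\subseteq S$ with $|Z|\le|S|/M!$, the set $Y\setminus Z$ can be partitioned into at most $M$ clusterings and a set of at most $kM$ points.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(U_1,\dots,U_M)$ be given by Lemma~\ref{homog}. Let $E$ be the family of $k$-element sets $e\subseteq[M]$ such that the transversals of $(U_i)_{i\in e}$ belong to $\cH$. By homogeneity, every $N$-element subset of $[M]$ contains a member of $E$. Write $\mathbf 1_e\in\R^M$ for the indicator vector of $e$, and let $W$ be the linear span of $\{\mathbf 1_e:e\in E\}$.

\medskip

\noindent\textbf{Claim:} There is $u\in[M]$ with $\mathbf 1_{\{u\}}\in W$.

\noindent\textbf{Proof:} Otherwise $W^\perp$ lies in no coordinate hyperplane. A real vector space is not a finite union of proper subspaces, so some $\omega\in W^\perp$ has all coordinates nonzero. Since $M=2N$, some $N$ of these coordinates have the same sign. They contain a set $e\in E$, and then $\langle\omega,\mathbf 1_e\rangle\neq0$, a contradiction.

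\medskip

Choose $F\subseteq E$ whose indicator vectors form a basis of $W$, so that $|F|\le M$, and write
$$\mathbf 1_{\{u\}}=\sum_{e\in F}\lambda_e\mathbf 1_e.$$
By Cramer's rule, each $\lambda_e$ is a ratio of determinants of $0/1$ matrices of order at most $M$. Hence $|\lambda_e|\le M!$.

Put $h=\lfloor|R|/(KM)\rfloor\ge|R|/(2KM)$, and let $\deg(i)$ be the number of members of $F$ containing $i$. For each $i$, choose $Y_i\subseteq U_i$ of size $h\deg(i)$; this is possible because $hM\le|U_i|$. Let $Y=Y_1\cup\dots\cup Y_M$. Since $\deg(u)\ge1$, we may choose $S\subseteq Y_u$ of size $h$.

Now let $Z\subseteq S$ with $|Z|\le h/M!$, and set $h_e=h-|Z|\lambda_e$ for $e\in F$. Then $h_e\ge0$, and
$$\sum_{e\in F:\ i\in e}h_e=|Y_i\setminus Z|\qquad\text{for every }i\in[M].$$
So for each $e\in F$ we can take $\lfloor h_e\rfloor$ points from each set $Y_i\setminus Z$ with $i\in e$, using no point twice. The points taken for $e$, if there are any, form a clustering. The number of points not taken is $\sum_{e\in F}k(h_e-\lfloor h_e\rfloor)\le kM$.
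\end{proof}

\bigskip

We can now assemble the partition.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Gamma=4KMq\cdot M!$, and note that $\ln\Gamma\le N^{O(1)}$. We construct sets $X=R_1\supseteq R_2\supseteq\cdots$. If $|R_j|<N\Gamma$, we stop. Otherwise we carry out \emph{step $j$}, which has three parts.

\begin{enumerate}
\item Apply Lemma~\ref{reservoir} to $R_j$ to obtain $S_j\subseteq Y_j\subseteq R_j$. Then $|S_j|\ge N\Gamma/(2KM)\ge2q$, so we may partition $S_j$ into blocks.

\item Apply Lemma~\ref{greedy} to $R_j\setminus Y_j$ with $m=\lceil\ln\Gamma\rceil$. Set aside the resulting clusterings, and let $L_j$ be the leftover. Since $N\le|R_j|/\Gamma$, in both outcomes of the lemma we have
\begin{equation}\label{small}
|L_j|\le\frac{|R_j|}{\Gamma}\le\frac{|S_j|}{2q\cdot M!}.
\end{equation}

\item A \emph{support} of a point $v\in L_j$ at step $j$ is a sequence of blocks $P_1,\dots,P_{k-1}$, taken from $k-1$ different sets among $S_1,\dots,S_j$, such that $(V(P_1),\dots,V(P_{k-1}),\{v\})$ is homogeneous and the transversals of $(P_1,\dots,P_{k-1},\{v\})$ belong to $\cH$. Let $A_j$ be the set of points of $L_j$ which have a support at step $j$, and let $R_{j+1}=L_j\setminus A_j$.
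\end{enumerate}

Let $t$ be the number of steps carried out. Then $X$ is partitioned into the clusterings set aside, the sets $Y_1,\dots,Y_t$, the sets $A_1,\dots,A_t$, and $R_{t+1}$.

\medskip

\noindent\textbf{Claim 1:} We have $t<N$.

\noindent\textbf{Proof:} Suppose that $S_1,\dots,S_N$ are all defined. By Lemma~\ref{choose}, there are blocks $P_i$ of $S_i$ whose frames form a homogeneous sequence. Choose $p_i\in P_i$ for each $i$. These $N$ points are distinct, so there are indices $i_1<\dots<i_k$ with $\{p_{i_1},\dots,p_{i_k}\}\in\cH$.

Let $v=p_{i_k}$ and $j=i_k-1$, noting that $j\ge1$. By~\eqref{hull}, both
$$(V(P_{i_1}),\dots,V(P_{i_{k-1}}),\{v\})\qquad\text{and}\qquad(P_{i_1},\dots,P_{i_{k-1}},\{v\})$$
are homogeneous. One transversal of the second sequence belongs to $\cH$, so they all do. Thus $v$ has a support at step $j$. But $v\in S_{j+1}\subseteq R_{j+1}=L_j\setminus A_j$, a contradiction.

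\bigskip

\noindent\textbf{Claim 2:} Each $A_j$ can be partitioned into $N^{O(1)}$ classes such that, for every class $B$, there are blocks $P_1,\dots,P_{k-1}$ from different sets among $S_1,\dots,S_j$ for which $(P_1,\dots,P_{k-1},B)$ is homogeneous and has all its transversals in $\cH$.

\noindent\textbf{Proof:} The frames of the blocks of $S_1,\dots,S_j$ contain at most $2Nqb$ points in total. Consider all affine functions obtained from some $f_a$ by fixing $r-1$ of its arguments at such points. There are at most $n=rs(2Nqb)^{r-1}$ of them. Put two points of $A_j$ in the same class if exactly the same functions are positive at both. An arrangement of at most $n$ hyperplanes in $\R^d$ has $O(n^d)$ faces, so there are $O(n^d)\le N^{O(1)}$ classes.

Let $B$ be a class, let $v\in B$, and let $P_1,\dots,P_{k-1}$ be a support of $v$ at step $j$. In a transversal of $(V(P_1),\dots,V(P_{k-1}),\{v\})$, replacing $v$ by another point of $B$ does not change the type, by the definition of the classes. Hence $(V(P_1),\dots,V(P_{k-1}),B)$ is homogeneous. By~\eqref{hull}, so is $(P_1,\dots,P_{k-1},B)$. Its transversals through $v$ belong to $\cH$, and therefore all its transversals do.

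\bigskip

\noindent\textbf{Claim 3:} There are sets $Z_i\subseteq S_i$ with $|Z_i|\le|S_i|/M!$ such that $\bigcup_{i=1}^t(A_i\cup Z_i)$ can be partitioned into $N^{O(1)}$ clusterings.

\noindent\textbf{Proof:} Go through the classes of $A_1,\dots,A_t$ one at a time. For each class $B$, take $|B|$ unused points from each of its $k-1$ blocks. Together with $B$, these points form a clustering.

We check that enough points are available. Only classes of sets $A_j$ with $j\ge i$ take points from $S_i$, and each such class $B$ takes at most $|B|$. These classes are disjoint subsets of $L_i$, so the total demand on $S_i$ is at most $|L_i|$. By~\eqref{small}, this is at most the size of any block of $S_i$, and it is also at most $|S_i|/M!$. Let $Z_i$ be the set of points taken from $S_i$. By Claims 1 and 2, the number of clusterings is $N^{O(1)}$.

\bigskip

It remains to cover the sets $Y_i\setminus Z_i$ and $R_{t+1}$. By Lemma~\ref{reservoir}, each $Y_i\setminus Z_i$ splits into at most $M$ clusterings and at most $kM$ further points. Since $|R_{t+1}|<N\Gamma$, Lemma~\ref{greedy} with $m=\lceil\ln(N\Gamma)\rceil$ splits $R_{t+1}$ into $N^{O(1)}$ clusterings and fewer than $N$ further points.

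At most $NkM+N$ points are now uncovered. While at least $N$ of them remain, remove a member of $\cH$, which is itself a clustering. This happens at most $NM+N$ times. Finally, the clusterings set aside during the $t$ steps number at most $NK\lceil\ln\Gamma\rceil$. Altogether we have used $N^{O(1)}$ clusterings, and fewer than $N$ points are left.
\end{proof}

\bigskip

We finish by returning to convex position. The lower bound below is the usual blow-up construction, included for completeness.

\begin{proof}[Proof of Theorem~\ref{convex}]
Let $X\subseteq\R^d$ be in general position, and let $\cH$ consist of its $k$-element subsets in convex position. Take $r=d+1$ and $s=1$, and let $f_1$ be the determinant that gives the orientation of $d+1$ points. By Carath\'eodory's theorem, a subset of $X$ fails to be in convex position exactly when one of its points lies in the simplex spanned by $d+1$ others. This is decided by orientations, so $\cH$ has complexity $(d,d+1,1,d)$. Every $\cH$-clustering is a convex $k$-clustering, and Theorem~\ref{main} with $N=\ES_d(k)$ gives the upper bound.

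For the lower bound, take $m=\ES_d(k)-1$ points in general position, no $k$ of which are in convex position. Replace each by a group of $w$ points very close to it, keeping the whole set in general position. If the groups are small enough, then no $k$ points from different groups are in convex position.

If the parts of a convex $k$-clustering had more than $(k-1)w$ points each, we could greedily choose a transversal meeting $k$ different groups. Hence every convex $k$-clustering has at most $k^2w$ points. It follows that $c_d(k)\,k^2w\ge mw-m$, and letting $w\to\infty$ gives $c_d(k)\ge m/k^2$.

The last sentence of the theorem follows from the bounds on $\ES_d(k)$ quoted in the introduction.
\end{proof}

\section{Concluding remarks}

Partitioning a point set into convex $k$-clusterings costs only polynomially more than finding $k$ points in convex position. The clusterings we construct are homogeneous for orientations. In the plane, therefore, every transversal of one of them visits the parts in the same cyclic order.

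Theorem~\ref{main} applies to other configurations as well. For example, Aronov et al.~\cite{AEG} proved that some $N=O(k^2)$ points in general position in the plane always span $k$ pairwise crossing segments. Hence every planar set in general position can be partitioned, apart from $O(k^2)$ points, into $k^{O(1)}$ pieces of the following kind. Each piece is a union of disjoint sets $A_1,B_1,\dots,A_k,B_k$ of equal size, and for $i\ne j$ every segment from $A_i$ to $B_i$ crosses every segment from $A_j$ to $B_j$.

We have not determined the base of the exponential in $c_2(k)$. In the plane the orientation determinant needs no linearisation, and the proof runs with $d=2$, $r=3$ and $q=O(N^6)$. The main cost comes from Claim 2, which gives $O(N^{28})$ classes at each of fewer than $N$ steps. With Suk's theorem, this yields
$$2^{k-o(k)}\le c_2(k)\le2^{29k+o(k)}.$$
We made no attempt to optimise the constant $29$.

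\begin{problem}
Is $c_2(k)=2^{k+o(k)}$?
\end{problem}

\end{document}
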